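\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lh}{\widehat{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{Finite Group Actions on Spheres, Free off a Subsphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every finite group $G$ and every real representation $V$, whether $G$ acts topologically on some sphere, as $S(V)$ on a standard proper subsphere and freely on its complement. The group must have periodic cohomology, and $V$ must contain the sign representation of each dihedral subgroup of twice odd order. Two copies always suffice. Whether one copy suffices is decided by the splitting of primes in cyclotomic fields. In particular every periodic group acts on a sphere freely off an unknotted circle, and there is a $V$ that does not occur although $V\oplus\R$ does. For dihedral groups of order $2p$, with $2$ of odd order modulo $p$, the answer corrects a theorem of Hambleton and Pedersen.
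\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the singular sets that a finite group can have when it acts on a sphere. By Swan \cite{Swan}, every group with periodic cohomology acts freely on a finite $n$-complex homotopy equivalent to $S^n$, for some $n$. We call such a complex a \emph{Swan complex}. On an actual sphere there is a further restriction.

\begin{thm}[Milnor \cite{Milnor}; Madsen, Thomas and Wall \cite{MTW}]\label{thm:mtw}
A finite group acts freely on some sphere if and only if it has periodic cohomology and contains no dihedral group of order $2d$ with $d>1$ odd.
\end{thm}

One would like to know what singularities the remaining periodic groups require. Kulkarni \cite{Kulkarni} and Edmonds \cite{Edmonds} studied pseudofree actions, whose singular points are isolated. Hambleton and Pedersen \cite{HP91} allowed singular points anywhere on a standard subsphere. Call a $k$-dimensional real representation $V$ of $G$ \emph{realizable} if, for some $n\ge1$, the linear action on $S(V)$ extends to a topological action on $S^{n+k}=S^n*S(V)$ that is free on the complement $S^n\times\R^k$. To decide which $G$ and $V$ occur is one of the topological Euclidean space form problems \cite[\S9]{Hsurvey}. For the groups of Theorem \ref{thm:mtw} every $V$ is realizable, by a join. Dihedral groups of order $2p$ were treated in \cite{HP91}. We solve the problem for all $G$ and $V$.

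Throughout, $D_d$ is the dihedral group of order $2d$, with $d>1$ odd, and $C_d$ is its cyclic subgroup of index two. The sign representation is $\R_-$. Any representation of $D_d$ has the form
\begin{equation}\label{eq:V}
\R^{a}\oplus\R_-^{\mu}\oplus U,\qquad U^{C_d}=0 .
\end{equation}
We say that a prime $\ell$ is \emph{split for} $d$ if $-1$ is not a power of $\ell$ modulo the prime-to-$\ell$ part of $d$. Equivalently, a primitive $d$-th root of unity is not conjugate to its inverse over $\Q_\ell$. This depends only on the set of primes dividing $d$. Note that $\ell$ is not split for a power of $\ell$.

A representation $V$ of $G$ is \emph{admissible} if, for each subgroup $D_d\le G$, its restriction \eqref{eq:V} satisfies one of the following:
\begin{enumerate}[(a)]
\item $\mu\ge2$;
\item $\mu=1$, and $2$ is split for $d$;
\item $\mu=1$, $a\ge1$, and every prime divisor of $d$ is split for $d$.
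\end{enumerate}

\begin{thm}\label{thm:nonexistence}
If a representation $V$ of a finite group $G$ is realizable, then $G$ has periodic cohomology and $V$ is admissible.
\end{thm}

\begin{thm}\label{thm:existence}
Every admissible representation of a finite group with periodic cohomology is realizable.
\end{thm}

The case $V=0$ is Theorem \ref{thm:mtw}. A periodic group that contains some $D_d$ retracts onto a cyclic Sylow $2$-subgroup (see \S\ref{sec:choice}). A faithful action of that quotient on $\R^2$ by rotations satisfies (a). Thus one circle always suffices to overcome Milnor's obstruction.

\begin{cor}
Every finite group with periodic cohomology acts on some sphere, freely on the complement of an invariant unknotted circle.
\end{cor}

Case (c) does occur. Let $G=D_{505}$ and $V=\R_-\oplus U_5\oplus U_{101}$, where $U_p$ is the standard plane representation of the quotient $D_p$. The subgroups $D_5$ and $D_{101}$ have $\mu=2$. Moreover $2^{50}\equiv-1 \bmod 505$, while $5^{25}\equiv1\bmod 101$ and $101\equiv1\bmod5$. Hence $V\oplus\R$ is realizable but $V$ is not.

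Our answer is in partial conflict with the literature. For $G=D_p$, $p$ prime, \cite[Theorem 7.11]{HP91} asserts that $V$ is realizable exactly when $\mu\ge2$. We agree when $2$ has even order modulo $p$. When the order is odd, as for $p=7,23,31$, we find that $\mu=1$ suffices. We have not traced the discrepancy to a particular step of their calculation, but the final remark of this paper confirms it by a second, short argument. We use only the general theory from \cite{HP91}.

For example, the rotation representation of $D_7$ on $\R^3$ satisfies (b). The resulting topological action is pseudofree of type $(2,2,7)$, in a dimension $\equiv2\bmod4$. This is the kind of action that Kulkarni asked about, in the congruence class left open in \cite{Edmonds}. We do not discuss local linearity, except to note that Hambleton's nonexistence theorem for locally linear actions \cite{H11} is deduced from the assertion in question.

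The proofs use bounded surgery, with Dress induction and Wall's arithmetic sequence much as in \cite{HM}. For Theorem \ref{thm:nonexistence} we extend the semicharacteristic argument of Lee \cite{Lee} to the bounded setting. For Theorem \ref{thm:existence} the main point is that the surgery obstruction of a suitable Swan complex dies in \emph{symmetric} $L$-theory. It therefore comes from hyperquadratic $L$-theory, which is $2$-adic and does not see class groups.

\section{The surgery obstruction}

Let $\Lambda$ be $\Z$, $\Q$, or one of their completions $\Z_\ell$, $\Q_\ell$. For a representation $V$ of a finite group $H$, let $\cC_V(\Lambda H)$ be the bounded category of \cite{HP91}. An object is a free $\Lambda$-module on a free $H$-set that is mapped properly and equivariantly to $V$. A morphism is an equivariant map that moves basis elements a bounded distance. For $V=0$ we recover finitely generated free $\Lambda H$-modules.

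We write $L^h_*$, $L^p_*$ and $L_*=L_*^{\langle-\infty\rangle}$ for quadratic $L$-groups, and $L^*$ for $4$-periodic symmetric $L$-groups. Orientation characters are usually suppressed. We need the following standard facts.

\begin{enumerate}[(F1)]
\item \emph{Products} \cite{HP91,Rlower}. Tensoring with the bounded chain complex of $V'$ gives associative products $x\mapsto x\times V'$ from the $L$-theory of $\cC_V$ to that of $\cC_{V\oplus V'}$. They raise degree by $\dim V'$ and twist the orientation character by $\det V'$. Product with $\R$ is an isomorphism on $L_*$, and on $L^h_*$ it factors through $L^p_*(\cC_V)$.

\item \emph{Induction} \cite{Dress,HP91}. The $L$-groups are Mackey functors in $H$, and modules over the Witt ring of unimodular $H$-lattices. In particular the Burnside ring acts on them, as it does on $K$-groups, compatibly with all maps below. After localization at $2$, the $L$-groups are detected on $2$-hyperelementary subgroups.

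\item \emph{Excision} \cite{CP,HP91,HP04}. The groups $K_*$ and $L_*$ of $\cC_V(\Lambda H)$ are the reduced equivariant homology groups of $V\cup\infty$, with coefficients at $H/J$ the corresponding groups of $\Lambda J$. The same holds for $L^*$ with decoration $-\infty$, since it too takes Karoubi filtrations to exact sequences \cite{CDH4}.

\item \emph{Arithmetic} \cite{Wall76,Rexact,HM}. For $\Lambda\ne\Z$, the ring $\Lambda H$ has no negative $K$-groups, its groups $L_*$ are those of its semisimple quotient, and they vanish in odd degrees. The relative groups $L_*(\Z H\to\Q H)$ are the direct sums of the groups $L_*(\Z_\ell H\to\Q_\ell H)$. By (F3), this last statement also holds for $\cC_V$.
\end{enumerate}

For $D=D_d$ and $C=C_d$, excision gives an exact sequence
\begin{multline}\label{eq:mv}
L_m(\cC_U(\Lambda C))\xrightarrow{\Ind}L_m(\cC_U(\Lambda D))\to L_m(\cC_{U\oplus\R_-}(\Lambda D))\\
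\xrightarrow{\partial}L_{m-1}(\cC_U(\Lambda C))\xrightarrow{\Ind}\cdots
\end{multline}
with $\partial(x\times\R_-)=\Res x$, and a similar sequence in $K$-theory. By the version with decorations \cite{CP,Rlower}, the map from $L^h_m$ to $L_m$ of $\cC_{U\oplus\R_-}$ factors through the relative $L^p$-group of $\Ind$. There $x\times\R_-$ becomes the pair $x\times([-1,1],\{\pm1\})$.

Let $\Sigma$ be an $n$-dimensional Swan complex for $G$. A degree one normal map $M\to\Sigma/G$ has a surgery obstruction $\sigma\in L^h_n(\Z G)$. The following reduction is due to Hambleton and Pedersen \cite{HP91}, and we recall the argument.

\begin{prop}\label{prop:surgery}
If $n\ge5$ and $\sigma\times V=0$ in $L^h_{n+k}(\cC_V(\Z G))$, then $V$ is realizable. Conversely, if $G=D_d$ and $V$ is realizable, then $\sigma\times V=0$ for some $\Sigma$ and $M$, with $n\equiv3\bmod4$.
\end{prop}

\begin{proof}
If $\sigma\times V=0$, bounded surgery gives a free $G$-manifold $X$ and an equivariant bounded homotopy equivalence $X\to\Sigma\times V$. Nonequivariantly, $X$ is boundedly homeomorphic to $S^n\times\R^k$ \cite{FP}. So the action extends to $X\cup S(V)=S^n*S(V)$.

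Conversely, let $X$ be the complement of $S(V)$ in a realization. It is a free $D_d$-manifold homotopy equivalent to $S^n$, so $n\equiv3\bmod4$. It is equivariantly homotopy equivalent to a finite Swan complex $\Sigma$, since the finiteness obstructions vanish for $D_d$ \cite{Wall79,EM}. Average over the group the projection of $S^n*S(V)$ to the unit disk of $V$. This does not change it on $S(V)$. If we identify the open disk with $V$ by a sufficiently slowly growing radial function, the two projections $X\to V$ are a bounded distance apart. We obtain an equivariant bounded homotopy equivalence $X\to\Sigma\times V$. Since $\Sigma\times_GV\simeq\Sigma/G$, its normal invariant is the product with $V$ of that of some $M\to\Sigma/G$.
\end{proof}

\emph{From now on all $K$- and $L$-groups are localized at $2$.} This loses nothing, because $L^h_n(\Z G)$ is a $2$-group for odd $n$ \cite{Wall76}.

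A $2$-hyperelementary group has the form $H=C\rtimes P$, with $C$ cyclic of odd order $d$ and $P$ a $2$-group. Its $2$-local Burnside ring contains an idempotent $e=e_H$ whose mark is $1$ at subgroups containing $C$ and $0$ at all others. Thus
\begin{equation}\label{eq:e}
e\Ind_J^H=0\quad\text{if } C\not\le J .
\end{equation}
Call a character of $C$ \emph{full} if its order is divisible by every prime divisor of $d$. If $d$ is invertible in $\Lambda$, the full characters cut out a ring factor of $\Lambda H$, the \emph{full factor}.

\begin{prop}\label{prop:burnside}
\begin{enumerate}[(i)]
\item An element $x\in L^h_*(\cC_V(\Z G))$ is zero if $e_H\Res_Hx=0$ for all $2$-hyperelementary $H\le G$.
\item The inclusion $V^C\subset V$ induces isomorphisms on $eK_*$ and $eL_*$ of the bounded categories for $H$.
\item Let $d$ be invertible in $\Lambda$. In $K_0(\Lambda H)$, and in any of the $L$-groups of $\Lambda H$, the image of $e$ consists of the elements $ex$ with $x$ supported on the full factor.
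\end{enumerate}
\end{prop}

\begin{proof}
(i) By (F2) it suffices to show that $\Res_Hx=0$. The $2$-local Burnside ring of $H$ is a product of local rings, one for each $C'\le C$. Put $H'=C'\rtimes P$. The element $[H/H']$ is a unit in the factor belonging to $C'$, because its mark at $C'$ is odd. Its product with the $C'$-component of $\Res_Hx$ is $\Ind_{H'}^H(e_{H'}\Res_{H'}x)=0$.

(ii) This follows from (F3) and \eqref{eq:e}.

(iii) Decompose $\Lambda H$ according to the set $\pi$ of primes dividing the order of a character of $C$. Let $C_\pi$ be the Hall $\pi$-subgroup of $C$. Then $H_\pi=C_\pi\rtimes P$ is a retract of $H$, and the two groups have the same $\pi$-factor. Inducing an element $x$ of that factor from $H_\pi$ to $H$ gives $x$ plus terms belonging to strictly larger sets of primes. Now apply \eqref{eq:e} and downward induction on $\pi$.
\end{proof}

Finally, let $H$ be any finite group, and represent $\sigma\in L^h_n(\Z H)$, $n$ odd, by a quadratic Poincar\'e complex $K$. By (F4) we can choose projective null-cobordisms of $K$, say $N$ over $\Q H$ and $N_\ell$ over $\Z_\ell H$. Put
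\[
y_\ell=[N_\ell\cup_K-N]\in L_{n+1}(\Q_\ell H).
\]
The pair $(N,K)$ lifts $\sigma$ to $L_{n+1}(\Z H\to\Q H)$, and up to sign the components of this lift are the images of the $y_\ell$. So (F4) gives the following criterion.

\begin{prop}\label{prop:hasse}
Let $\alpha$ be an element of the $2$-local Burnside ring. Then $\alpha\sigma\times V=0$ in $L_{n+k}(\cC_V(\Z H))$ if and only if there are $r\in L_{n+k+1}(\cC_V(\Q H))$ and $s_\ell\in L_{n+k+1}(\cC_V(\Z_\ell H))$ such that $\alpha y_\ell\times V=r+s_\ell$ over $\Q_\ell$ for every prime $\ell$.\qed
\end{prop}

\section{Proof of Theorem \ref{thm:nonexistence}}

A finite group acting freely on $S^n\times\R^k$ has periodic cohomology, and realizability passes to subgroups. So let $G=D=D_d$, with $C=C_d=\langle g\rangle$ and an involution $z$, and write $V$ as in \eqref{eq:V}. Take $M\to\Sigma/D$ from Proposition \ref{prop:surgery}, let $K$ be its surgery kernel, and choose $N$, $N_\ell$ and $y_\ell$ as above. The trace of $g$ on a complex means the alternating sum of its traces.

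\begin{prop}\label{prop:lee}
The trace of $g$ on $N_2$ is odd.
\end{prop}

\begin{proof}
We work over $\F_2$. Suppose that a $D$-module $E$ has a nonsingular invariant symmetric form $\lambda$ with
\begin{equation}\label{eq:even}
\lambda(x,tx)=0\quad\text{for all $x\in E$ and all involutions $t\in D$.}
\end{equation}
Then $\omega(x,y)=\lambda(x,zy)$ and $\omega'(x,y)=\omega(x,gy)$ are both alternating. In a symplectic basis $x_i,x_i'$ for $\omega$ we find
\[
\tr(g|E)=\sum_i\bigl(\omega'(x_i,x_i')+\omega'(x_i',x_i)\bigr)=0 .
\]

Write $n=2m+1$. For an $n$-dimensional Poincar\'e complex $Z$ over $\F_2D$, put $\kappa(Z)=\sum_{i\le m}\tr(g|H_i(Z))$. Suppose that $Z$ bounds $W$. Since $g$ is conjugate to $g^{-1}$, duality and the exact sequence of the pair give
\[
\tr(g|W)=\kappa(Z)+\tr(g|E),
\]
where $E$ is the nonsingular part of the intersection form of $W$. Condition \eqref{eq:even} holds if $W$ is quadratic. It also holds if $W$ is a free $D$-manifold, because $x\cup t^*x$ is then pulled back from $(W,Z)/\langle t\rangle$. In both cases $\tr(g|W)=\kappa(Z)$.

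For a free $D$-manifold, $\tr(g|W)=0$ by the Lefschetz theorem. So $\kappa$ is an invariant of unoriented free $D$-bordism, as in \cite{Lee}. Since $d$ is odd, every bordism class is induced from $\langle z\rangle$. On an induced manifold $g$ permutes $d$ pieces cyclically, so $\kappa=0$. Therefore the $D$-cover $\widetilde M$ of $M$ satisfies
\[
0=\kappa(\widetilde M)=\kappa(K)+\kappa(\Sigma)=\kappa(K)+1,
\]
and $\tr(g|N_2)=\kappa(K)=1$.
\end{proof}

We next extend the trace to $\cC_U(\Lambda J)$, where $J$ is $C$ or $D$. Since $U^g=0$, the element $g$ moves distant points of $U$ a long way. Hence, for a bounded idempotent $f$, the matrix $gf$ has only finitely many nonzero diagonal entries. Their sum defines a homomorphism $\tau$ on $K_0$ of the idempotent completion.

For a finite $J$-set $\Omega$ we have $\tau([\Omega]x)=|\Omega^g|\tau(x)$, so $\tau(x)=\tau(ex)$. By Proposition \ref{prop:burnside}(ii), $\tau(x)$ is therefore a $\Z_{(2)}$-linear combination of values at $g$ of characters of projective $\Lambda J$-modules. Also
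\begin{equation}\label{eq:tauU}
\tau(x\times U)=\tr(g|x)
\end{equation}
for a projective $\Lambda J$-complex $x$, since the origin is the only $g$-invariant simplex in an invariant triangulation of $U$ having it as a vertex.

Let $\zeta$ be a primitive $d$-th root of unity, and fix embeddings of $\Q(\zeta)$ in the fields $\overline{\Q}_\ell$. Then $\tau$ takes values in $\Z_{(2)}[\zeta]$. Let $\bar\tau$ be its reduction modulo the prime above $2$ determined by the $2$-adic embedding.

Suppose that $J=D$, or that $\Lambda=\Q$, or that $\Lambda$ is $\Z_\ell$ or $\Q_\ell$ with $\ell$ not split for $d$. Then characters agree at $g$ and $g^{-1}$, so $\tau(x^*)=\tau(x)$. A null-cobordant complex of even dimension has Euler characteristic of the form $x+x^*$. Thus $\bar\tau$ is defined on $L_{\mathrm{even}}(\cC_U(\Lambda J))$, for $\Lambda\neq\Z$. Here $L_*=L^p_*$, by (F3) and (F4).

\begin{prop}\label{prop:trace}
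\begin{enumerate}[(i)]
\item If $p$ is a prime dividing $d$, then $\tau=0$ over $\Z_p$, and hence over $\Z$.
\item $\bar\tau$ vanishes on $L_{\mathrm{even}}(\cC_U(\Z_2D))$.
\item Suppose that $2$ is not split for $d$. If $s\in L_{\mathrm{even}}(\cC_U(\Z_2C))$ and $\Ind s=0$, then $\bar\tau(s)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:burnside}(ii) we may assume $U=0$. Part (i) holds because projective characters vanish on $p$-singular elements. Part (ii) holds because quadratic forms satisfy \eqref{eq:even} modulo $2$.

For (iii), reduce modulo $2$. Each nontrivial factor $\F$ of $\F_2C$ is preserved by the involution, and is a quadratic extension of the fixed field $\F_0$. Its even $L$-group is $\Z/2$, detected by rank. The corresponding factor of $\F_2D$ is $\End_{\F_0}(\F)$. Under Morita equivalence the rank one form induces to the norm form $x\mapsto x\bar x$ over $\F_0$. This plane is anisotropic, so its Arf invariant is nonzero. Hence $s$ has even rank over each $\F$. It has even rank over the trivial factor $\F_2$ as well, being quadratic. So $\bar\tau(s)=0$.
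\end{proof}

\begin{proof}[Completion of Proof of Theorem \ref{thm:nonexistence}]
Note that $\dim U$ is even. Let $t$ be the integer $\tr(g|N)$ modulo $2$. By Propositions \ref{prop:lee} and \ref{prop:trace}(i), and by \eqref{eq:tauU},
\begin{equation}\label{eq:parity}
\bar\tau(y_2\times U)=t+1,\qquad \bar\tau(y_p\times U)=t\quad\text{for } p\mid d .
\end{equation}
Admissibility can fail in three ways.

Suppose first that $\mu=0$. By (F1), $\sigma\times U=0$ in $L_*$, so $y_\ell\times U=r+s_\ell$ as in Proposition \ref{prop:hasse}. By Proposition \ref{prop:trace}(i) and (ii), both quantities in \eqref{eq:parity} equal $\bar\tau(r)$, a contradiction.

Suppose next that $\mu=1$, and that $2$ and some prime $p\mid d$ are both not split. Now $y_\ell\times U\times\R_-=r+s_\ell$. Applying $\partial$ from \eqref{eq:mv} gives
\[
\Res(y_\ell\times U)=\partial r+\partial s_\ell,\qquad \Ind\partial s_\ell=0 .
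\]
We may apply $\bar\tau$ for $\ell=2$ and $\ell=p$. By Proposition \ref{prop:trace}(i) and (iii), both quantities in \eqref{eq:parity} equal $\bar\tau(\partial r)$, again a contradiction.

Suppose finally that $\mu=1$, $a=0$, and $2$ is not split. Then $\sigma\times U\times\R_-$ vanishes in $L^h$, hence in the relative $L^p$-group of $\Ind$. So $\Res(K\times U)$ bounds a projective complex $B$ over $\cC_U(\Z C)$ for which
\[
(K\times U\times[-1,1])\cup-\Ind B
\]
is null-cobordant. Over $\Z_2$ this closed complex is cobordant, by means of $N_2\times U\times[-1,1]$, to the induction of $s=\Res(N_2\times U)\cup-B$. Thus $\Ind s=0$. But $K$ and $B$ are defined over $\Z$, so $\bar\tau(s)=\bar\tau(N_2\times U)=1$. This contradicts Proposition \ref{prop:trace}(iii).
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}

\subsection{The normal map}\label{sec:choice}
By Theorem \ref{thm:mtw} we may assume that $G$ contains some $D_d$. Then a Sylow $2$-subgroup $S$ is cyclic. For otherwise $S$ is generalized quaternion, and its involution $z$ lies in $[S,S]$. The largest normal subgroup $O(G)$ of odd order is generated by $S$-invariant cyclic Sylow subgroups, so $z$ centralizes it. By the Brauer--Suzuki theorem $z$ is also central modulo $O(G)$. So $z$ inverts no nontrivial element of odd order, contrary to assumption. It follows from Burnside's theorem that $G=O(G)\rtimes S$.

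Choose a finite Swan complex with $k$-invariant $u_0\in H^{h_0}(G;\Z)$, where $2|G|$ divides $h_0$. Put $u=u_0^{\varphi(|G|)}$, with $\varphi$ the Euler function, and let $h$ be its degree. Taking joins gives finite Swan complexes for $u$ and for $u^2$. Let $\Sigma$ be the one for $u^2$. Its dimension is $n=2h-1\equiv3\bmod4$.

If $H\le G$ has a fixed point free representation of dimension dividing $h_0$, then $\Sigma/H$ is homotopy equivalent to a linear space form. Indeed, all generators of $H^{h_0}(H;\Z)$ have the same $\varphi(|G|)$-th power. This applies to the Sylow subgroups, so by the usual transfer argument \cite{MTW} the complex $\Sigma/G$ has a topological normal invariant.

The covering $\Sigma/S\to\Sigma/G$ is an isomorphism on $2$-local cohomology. We may therefore choose the normal invariant so that over $\Sigma/S$ it agrees, at the prime $2$, with that of a homotopy equivalence from a lens space. We obtain $M\to\Sigma/G$ whose obstruction $\sigma$ restricts to zero on $S$.

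Fix a $2$-hyperelementary subgroup $H=C\rtimes P$, with $|C|=d$, and write $\sigma$ also for the restriction to $H$. By Propositions \ref{prop:surgery} and \ref{prop:burnside}(i) and by (F1), it suffices to find an $H$-subrepresentation $V_0\subset V$ with
\begin{equation}\label{eq:goal}
e\sigma\times V_0=0\quad\text{in } L^h_*(\cC_{V_0}(\Z H)).
\end{equation}
For $d=1$ we have $\sigma=0$, so assume $d>1$. If $P\ne1$, let $z$ be its involution.

\subsection{The symmetric signature}

\begin{prop}\label{prop:sym}
The image of $e\sigma$ in the symmetric group $L^n_h(\Z H)$ is zero.
\end{prop}

\begin{proof}
The image of $\sigma$ is the difference of the symmetric signatures of a covering of $M$ and of $\Sigma/H$ \cite{Rexact}. At the prime $2$, every oriented bordism class over $BH$ comes from $BP$. So $e$ kills the signature of any closed manifold, by \eqref{eq:e}. It remains to treat $\Sigma/H$.

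Suppose that $P=1$ or that $z$ centralizes $C$. The centralizer of $C$ is then cyclic and contains all elements of prime order, so a faithful character of it induces to a fixed point free representation of $H$. Thus $\Sigma/H$ is homotopy equivalent to a manifold, and we are done.

Otherwise $H$ has a quotient $\bar H=C'\rtimes P$, where $C'$ has order $c>1$ and is inverted by $z$. The group $P$ acts freely on $C'-\{1\}$, so $j=(c-1)/|P|$ is an integer. Consider the unimodular $H$-lattice
\[
E=\Z[\bar H/P]\oplus\langle-1\rangle\oplus\Z[\bar H]^j ,
\]
with the permutation bases orthonormal. Let $v$ be the invariant vector with coordinate $c$ in $\langle-1\rangle$ and all other coordinates $1$. It is primitive, and $v\cdot v=c-c^2+jc|P|=0$. So $Y=v^\perp/\Z v$ is a unimodular lattice Witt equivalent to $E$. By \eqref{eq:e}, tensoring with $Y$ acts as $-1$ on the image of $e$.

As a $P$-module, $E/\Z v$ is the sum of the trivial module $\langle-1\rangle$ and a free module. The lattice $Y$ is the kernel of a map $E/\Z v\to\Z$ which on the trivial summand is multiplication by the odd number $-c$. Hence $Y_{(2)}$ is projective over $\Z_{(2)}P$, and so over $\Z_{(2)}H$. In particular $Y/2Y$ is a perfect $\Z H$-complex.

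It now suffices to show that $Y\otimes C_*(\Sigma)$ is the boundary of a finite free symmetric complex. We work for the moment in the derived category of bounded complexes of $H$-lattices, with $\Z$-linear duality. The cone on $\Sigma$ exhibits $C_*(\Sigma)$ as the algebraic boundary of the trivial module $\Z$, equipped with a singular symmetric form with values in $\Z[2h]$. Such a form is a class $\phi\in H^{2h}(H\times C_2;\Z)$, where $C_2$ interchanges the variables. With a suitable orientation, the restriction of $\phi$ to $H$ is the $k$-invariant $u^2$.

As $h$ is even, $\Z[h]$ has a standard nonsingular symmetric form $\psi$ with values in $\Z[2h]$. So
\[
T=(\Z,\phi)\oplus(\Z[h],-\psi)
\]
also has boundary $C_*(\Sigma)$. Regard $u$ as a map $\Z\to\Z[h]$. The class $\phi-u^*\psi$ restricts to zero on the index two subgroup $H$, so it is killed by $2$. Therefore the map $(2,2u)\colon\Z\to T$ is isotropic. Algebraic surgery on it does not change the boundary \cite[\S1.5]{Rexact}, and replaces $T$ by the total complex $T'$ of
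\[
\Z\xrightarrow{(2,\,2u)}\Z\oplus\Z[h]\xrightarrow{(2u^2,\,-2u)}\Z[2h].
\]
This is an extension of the cone of $2\colon\Z\to\Z$ by the fibre of $-2u\colon\Z[h]\to\Z[2h]$. The cone of $u$ is a finite free complex of Euler characteristic zero, since $u$ has a finite Swan complex. It follows that $Y\otimes T'$ is perfect, with class $[Y/2Y]-[Y/2Y]=0$ in the unlocalized group $K_0(\Z H)$. So $Y\otimes T'$ is equivalent to a finite free complex, and its boundary is $Y\otimes C_*(\Sigma)$.
\end{proof}

\subsection{The hyperquadratic groups}\label{sec:hyper}
Ranicki's hyperquadratic groups \cite{Rexact}, here in their periodic form, fit into an exact sequence
\[
\cdots\to L^{m+1}\to\Lh^{m+1}\xrightarrow{\delta}L_m\to L^m\to\cdots
\]
for each decoration, compatible with products. We use three of their properties.

First, they do not depend on the decoration, since the quadratic and symmetric Rothenberg sequences have the same relative terms. Second, they vanish for a ring $A$ whose involution has $\widehat H^*(C_2;A)=0$, since quadratic and symmetric structures then coincide. Third, $\Lh^*(\Z J)\cong\Lh^*(\Z_2J)$ for finite $J$, by the localization-completion square at $2$ \cite{Rexact,CDH3}. By (F3), this isomorphism extends to the categories $\cC_V$.

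Let $A=\cO\rtimes P$ be the full factor of $\Z_2H$, where $\cO$ is the full factor of $\Z_2C$. The ring $\cO$ is \'etale over $\Z_2$, and its geometric points are the full characters. Propositions \ref{prop:sym} and \ref{prop:burnside}(iii) give
\[
e\sigma=e\,\delta\theta\quad\text{for some }\theta\in\Lh^{n+1}(A).
\]
So \eqref{eq:goal} will follow if $\theta\times V_0=0$. Observe that an involution of $\cO$ which moves every geometric point has trivial Tate cohomology. In particular $\Lh^*(\cO)=0$.

\subsubsection{The case where $P=1$, or $z$ does not invert $C$}\label{sec:noninv}
The involution of $A$ interchanges $\cO y$ and $\cO y^{-1}$, for $y\in P$. On the invariant summands $\cO$ and $\cO z$ it is given by the permutations $\chi\mapsto\bar\chi$ and $\chi\mapsto\bar\chi^z$ of the full characters. Neither has a fixed point, as $z$ centralizes some nontrivial Sylow subgroup of $C$. So $\Lh^*(A)=0$ and $e\sigma=0$.

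\subsubsection{The case where $z$ inverts $C$}
Now $P$ acts freely on the full characters, so $\cO$ is a Galois extension of $R=\cO^P$ and $A=\End_R(\cO)$. The involution is the adjoint for the unimodular symmetric form $\Tr_{\cO/R}(x\bar y)$. By Morita equivalence the $L$-groups of $A$ are those of $R$, with the trivial involution.

The ring $R$ is a product of rings of integers of $2$-adic fields. Its odd quadratic $L$-groups vanish, and by d\'evissage \cite[\S2.2]{CDH3} we have $L^2(R)=L^3(R)=0$. Consequently
\begin{equation}\label{eq:R}
\Lh^2(R)=0,\qquad L^0(R)\to\Lh^0(R)\ \text{ is onto}.
\end{equation}
If $C$ acts trivially on $V_0$, the central idempotent defining $A$ splits the groups of $\cC_{V_0}(\Z_2H)$, and $\theta\times V_0$ lies in the summand belonging to $A$.

Apply admissibility to the dihedral group $\langle C,z\rangle$. The $(-1)$-eigenspace of $z$ on $V^C$ is a representation of $P$ of dimension $\mu$.

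\emph{Suppose that} (a) \emph{holds.} This eigenspace contains a plane $V_0$ on which $P$ acts faithfully by rotations. Every point of $S(V_0)$ has isotropy group $C$, and $\Lh^*(\cO)=0$. By (F3), the summand containing $\theta\times V_0$ is $\Lh^{n+3}(A)=\Lh^2(R)=0$.

If (a) fails, then $\mu=1$. This forces $|P|=2$, so $H=D_d$.

\emph{Suppose that} (b) \emph{holds.} Take $V_0=\R_-$. By \eqref{eq:R}, $\theta$ lifts to $L^{n+1}(A)$. So $\theta\times\R_-$ lifts to the $A$-summand of the symmetric group $L^{n+2}(\cC_{\R_-}(\Z_2H))$. Since $2$ is split, the involution interchanges the local factors of $\cO$ in pairs, and $L^*(\cO)=0$. By (F3) this summand is $L^{n+2}(A^-)$, where $A^-$ denotes $A$ with the involution twisted by the sign character. The twisted involution is the adjoint for the unimodular \emph{skew} form $\Tr_{\cO/R}((g-g^{-1})x\bar y)$, where $g$ generates $C$. Hence $L^{n+2}(A^-)=L^3(R)=0$.

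This proves \eqref{eq:goal} in all cases but one, which we treat in the next section.

\section{Proof of Theorem \ref{thm:existence}: The exceptional case}

It remains to consider $H=D=D_d$ when (c) holds and $2$ is not split for $d$. We prove \eqref{eq:goal} for $V_0=\R_-\oplus\R$. By (F1), it suffices to show that $e\sigma\times\R_-$ vanishes in $L^p$. We first show that it vanishes in $L_*$, and then improve the decoration. Write $\Lambda D^-$ for the group ring with the involution twisted by the sign character.

\subsection{Vanishing with decoration $-\infty$}
Let $\Lambda$ be $\Q$, any $\Q_\ell$, or $\Z_\ell$ with $\ell$ odd. In the semisimple quotient of $\Lambda D^-$, the involution interchanges the two one-dimensional factors and is symplectic on the others. Since $n+1\equiv0\bmod4$, we obtain
\begin{equation}\label{eq:sp}
L_{n+1}(\Lambda D^-)=L_{n+2}(\Lambda D^-)=0 .
\end{equation}
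So for these $\Lambda$ the map $\partial\colon L_{n+2}(\cC_{\R_-}(\Lambda D))\to L_{n+1}(\Lambda C)$ of \eqref{eq:mv} is an isomorphism. By Proposition \ref{prop:hasse}, it is enough to find $r\in L_{n+1}(\Q C)$ and $s_\ell\in L_{n+1}(\Z_\ell C)$ with
\begin{equation}\label{eq:rs}
e\Res y_\ell=r+s_\ell\quad\text{for all $\ell$},
\end{equation}
and with $s_2=0$.

By \S\ref{sec:noninv}, applied to the group $C$, we have $e\Res\sigma=0$. So \eqref{eq:rs} has a solution, which we may take in the image of $e$. For $\gamma\in C$, let $\bar\tau_\gamma$ be the trace of $\gamma$ modulo $2$. It is defined on the even $L$-groups of $\Q C$, $\Q_2C$ and $\Z_2C$, since $2$ is not split. Formula \eqref{eq:parity} with $U=0$ holds for every generator of $C$, and a rational character is constant on generators. Hence $\bar\tau_\gamma(s_2)$ has the same value in $\F_2$ for all generators $\gamma$.

We can make this value zero. Let $d_0$ be the product of the primes dividing $d$, and let $\eta\in L_{n+1}(\Q C)$ be the hermitian form $\langle1\rangle$ on the factor $\Q(\zeta_{d_0})$. Every generator has trace $\pm1$ on it. For $\ell\nmid d$ the class $\eta$ comes from $L_{n+1}(\Z_\ell C)$; at $\ell=2$ the form has a quadratic refinement because the Tate cohomology vanishes. For $p\mid d$ it vanishes over $\Q_p$, because $p$ is split. So we may add $e\eta$ to $r$, if necessary, and adjust the $s_\ell$ accordingly.

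Now $\bar\tau_\gamma(s_2)=0$ for all generators $\gamma$, and also for all other $\gamma$, since $s_2=es_2$. The trace functions of the simple $\F_2C$-modules are linearly independent. So $s_2$ has even rank over every factor of $\F_2C$. It is therefore a multiple of the Arf form induced from the trivial group, and $s_2=es_2=0$ by \eqref{eq:e}.

\subsection{The decoration}
By Carter \cite{Carter}, $K_i(\Z J)=0$ for $i\le-2$ and $J$ finite, and $K_{-1}(\Z J)$ is naturally a quotient of
\[
\bigoplus_{\ell\,\mid\,|J|}\operatorname{coker}\bigl(K_0(\Z_\ell J)\to K_0(\Q_\ell J)\bigr).
\]
By (F3), the only negative $K$-group of $\cC_{\R_-}(\Z D)$ is
\[
K_{-1}=\operatorname{coker}\bigl(\Ind\colon K_{-1}(\Z C)\to K_{-1}(\Z D)\bigr).
\]
By Proposition \ref{prop:burnside}(iii), $eK_{-1}$ is generated by the classes $ex$, where $x$ is a simple module over the full factor of $\Q_\ell D$ and $\ell\mid2d$. For $\ell=2$, such a module lifts to a projective module over $\End_R(\cO)$. For $\ell\mid d$ it is induced from $\Q_\ell C$, because $\ell$ is split. Thus $eK_{-1}=0$.

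The Rothenberg sequence now shows that $eL^p_*=eL_*$ for this category. So $e\sigma\times\R_-=0$ in $L^p$, which completes the proof of Theorem \ref{thm:existence}.\qed

\begin{remark}
Here is a check on the point where we differ from \cite{HP91}, using only quadratic $L$-theory. Let $D=D_p$, with $2$ of odd order modulo $p$, and let $\sigma$ be as in \S\ref{sec:choice}, so that $\sigma=e\sigma$. The odd $L$-groups of $\Z C_p$ vanish. So by \eqref{eq:mv} the class $\sigma\times\R_-$ comes from some $b\in eL_{n+1}(\Z D^-)$. Over $\Z_2$ we have $\sigma=0$, so there $b$ is induced from $eL_{n+1}(\Z_2C_p)$. This group is zero, by Proposition \ref{prop:burnside}(iii), because $2$ is split. But (F4) and \eqref{eq:sp} show that $L_{n+1}(\Z D^-)\to L_{n+1}(\Z_2D^-)$ is injective. Hence $b=0$, and $\R_-\oplus\R^a$ is realizable for large $a$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CDH3}
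B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus, and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem{CDH4}
\bysame, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi--Grothendieck--Witt theory}, arXiv:2611.13248.

\bibitem{CP}
G.~Carlsson and E.~K. Pedersen, \emph{Controlled algebra and the Novikov conjectures for $K$- and $L$-theory}, Topology \textbf{34} (1995), 731--758.

\bibitem{Carter}
D.~W. Carter, \emph{Lower $K$-theory of finite groups}, Comm. Algebra \textbf{8} (1980), 1927--1937.

\bibitem{Dress}
A.~W.~M. Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. \textbf{102} (1975), 291--325.

\bibitem{Edmonds}
A.~L. Edmonds, \emph{Pseudofree group actions on spheres}, arXiv:0906.1529.

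\bibitem{EM}
S.~Endo and T.~Miyata, \emph{On the class groups of dihedral groups}, J. Algebra \textbf{63} (1980), 548--573.

\bibitem{FP}
S.~C. Ferry and E.~K. Pedersen, \emph{Epsilon surgery theory}, London Math. Soc. Lecture Note Ser., vol.~227, Cambridge Univ. Press, 1995, pp.~167--226.

\bibitem{H11}
I.~Hambleton, \emph{A remark about dihedral group actions on spheres}, Bull. London Math. Soc. \textbf{43} (2011), 75--78.

\bibitem{Hsurvey}
\bysame, \emph{Topological spherical space forms}, arXiv:1412.8187.

\bibitem{HM}
I.~Hambleton and I.~Madsen, \emph{On the computation of the projective surgery obstruction groups}, $K$-Theory \textbf{7} (1993), 537--574.

\bibitem{HP91}
I.~Hambleton and E.~K. Pedersen, \emph{Bounded surgery and dihedral group actions on spheres}, J. Amer. Math. Soc. \textbf{4} (1991), 105--126.

\bibitem{HP04}
\bysame, \emph{Identifying assembly maps in $K$- and $L$-theory}, Math. Ann. \textbf{328} (2004), 27--57.

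\bibitem{Kulkarni}
R.~S. Kulkarni, \emph{Pseudofree actions and Hurwitz's $84(g-1)$ theorem}, Math. Ann. \textbf{261} (1982), 209--226.

\bibitem{Lee}
R.~Lee, \emph{Semicharacteristic classes}, Topology \textbf{12} (1973), 183--199.

\bibitem{MTW}
I.~Madsen, C.~B. Thomas, and C.~T.~C. Wall, \emph{The topological spherical space form problem II: Existence of free actions}, Topology \textbf{15} (1976), 375--382.

\bibitem{Milnor}
J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem{Rexact}
A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton Univ. Press, 1981.

\bibitem{Rlower}
\bysame, \emph{Lower $K$- and $L$-theory}, London Math. Soc. Lecture Note Ser., vol.~178, Cambridge Univ. Press, 1992.

\bibitem{Swan}
R.~G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. \textbf{72} (1960), 267--291.

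\bibitem{Wall76}
C.~T.~C. Wall, \emph{Classification of Hermitian forms VI: Group rings}, Ann. of Math. \textbf{103} (1976), 1--80.

\bibitem{Wall79}
\bysame, \emph{Periodic projective resolutions}, Proc. London Math. Soc. \textbf{39} (1979), 509--553.

\end{thebibliography}
\end{document}
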